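\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Bool}{\mathbb{B}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\code}[1]{\texttt{#1}}

\title{On model checking data-independent systems\\
with multi-dimensional and nested arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A data-independent program can choose values of its types, copy them and compare them for equality. We consider such programs with any number of types and with arrays of any dimension, read and written one component at a time. A value stored in one array may serve as an index of another.

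We ask whether a program satisfies a linear-time temporal formula for all finite instances of its types. Lazi\'c, Newcomb and Roscoe treated one-dimensional arrays over two types, by an abstraction which is exact for reachability but may reject valid liveness properties. They left many types and higher dimensions for further work.

We determine exactly which array declarations make the problem decidable. They are those in which no type can be reached from itself by passing repeatedly from an index type of an array to its value type. When the number of types and the dimension are bounded, the problem for such declarations is \textsc{ExpTime}-complete.

The main step shows that finitely many balance and connectivity conditions suffice for a program to run for ever on some finite instance. From a solution of these conditions we construct a periodic run, scheduled by the Chinese remainder theorem, which restores every array component.
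\end{abstract}

\section{Introduction}

A program is data-independent with respect to a type when it handles values of that type only by choosing them, copying them and testing them for equality \cite{Wol86,LN00}. The type is then a parameter, and one would like to verify the program once for all its sizes. This is the \emph{parameterised model-checking problem}.

Lazi\'c, Newcomb and Roscoe \cite{LNR04} studied this problem for two types $X$ and $Y$, with arrays from $X$ to $Y$ and no reset operation. They replaced finite arrays by infinite ones and obtained a finite bisimulation quotient. This decides a fragment of the $\mu$-calculus which includes reachability. For general linear-time properties their procedure is sound, but it may report a failure that no finite instance exhibits. Among their directions for further work are languages with many types and multi-dimensional arrays.

Both limitations matter for the memory systems which motivated that work. A cache protocol keeps a state for each pair of a processor and an address. It may record an owner for each address, and use that owner to index other arrays. One also wants to know that it makes progress, and here infinite arrays mislead. A program which keeps using up array components must stop on every finite instance, but can continue for ever on an infinite one.

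In this paper we remove both limitations for linear-time properties. Draw an edge from each index type of each array to its value type. We prove that the parameterised model-checking problem is decidable when this graph is acyclic, whatever the number of types and the dimensions. For every cyclic set of declarations it is undecidable. With bounds on the number of types and the dimension, the acyclic case is \textsc{ExpTime}-complete.

On a finite instance, a counterexample ends in a cycle, and a cycle must undo every change that it makes. This gives linear equations on the frequencies of its steps. For a Petri net with an arbitrary initial marking such equations are also sufficient, since one can supply many tokens of every kind. The argument fails for arrays of higher dimension. A component holds exactly one value, and the components in a row share an index, so they cannot be multiplied independently. A cycle has to meet every component in the right state at every visit, although different components require the steps in different orders.

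We meet these requirements simultaneously by giving each index a prime period. A component indexed by a tuple is then visited with a period equal to the product of its primes. When these products have very different sizes, the order of visits can be prescribed separately for each of them. Arrays which store indices need two further ideas. We attach to the program a read-only copy of one state of the cycle, which gives each stored index a home to return to. We then remove the types one at a time, so that stored indices become ordinary variables of smaller systems.

The closest work, apart from \cite{LNR04}, is as follows. Hojati, Isles and Brayton \cite{HIB97} obtain finite quotients for one infinite array. McMillan \cite{McM99} gives sound abstractions for multi-dimensional arrays of several types. The papers \cite{RL01,LNR04b,LNR05} study decidability of reachability in the presence of reset and other whole-array operations. One-dimensional Boolean arrays are close to the networks of identical processes whose linear-time properties were decided by German and Sistla \cite{GS92}. Acyclic signatures are used to keep terms finite in Ivy \cite{PMP16} and in the verification of database workflows \cite{DLV16}. The liveness methods of \cite{FKP16,PHL18,HL24} cover richer languages, but are not decision procedures.

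Several of our tools are borrowed. Gluing local steps into a run is a form of the amalgamation used in \cite{BST13}. Alternating linear programming with a connectivity test goes back to Kosaraju and Sullivan \cite{KS88}. Linear programs over data appear in \cite{GHL23}, and cycles in Petri nets with data in \cite{KL24}. The shares of Section~\ref{sub:arenas} adapt the valuations with which Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il extend partial automorphisms \cite{HKN22}. The undecidability proof is a variant of known arguments for uninterpreted programs; see \cite{MMV19}.

The main contribution is the construction of cycles in Section~\ref{sec:finite}. To our knowledge it gives the first decision procedure for liveness, over all finite instances, of data-independent programs with writable multi-dimensional or nested arrays. It also decides termination of hypergraph rewriting rules which preserve the set of nodes.

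Section~\ref{sec:prelim} collects preliminary facts and Section~\ref{sec:lang} defines the programs. Section~\ref{sec:local} derives conditions which every cycle satisfies. Section~\ref{sec:finite} proves them sufficient and gives the decision procedure. Section~\ref{sec:lower} contains the lower bounds, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We need one fact from automata theory and two elementary lemmas.

\subsection{Linear-time properties}

Formulas of linear-time temporal logic (LTL) are interpreted over infinite sequences. From a formula of length $n$ one can construct, in time $2^{O(n)}$, a nondeterministic B\"uchi automaton which accepts exactly the sequences that violate it \cite{VW94}.

\subsection{Weighted graphs}

Graphs are finite and directed, and may have loops and parallel edges. A graph with positive integer edge weights is \emph{Eulerian} if, at each node, the incoming and outgoing weights have the same sum. Each connected component is then strongly connected. By Euler's theorem it has a closed walk which uses each edge as often as its weight.

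\begin{lemma}\label{lem:euler}
Take a connected Eulerian graph, a node, and finitely many walks. For some $K\geq1$ there is a closed walk from that node which contains each given walk as a factor and uses each edge exactly $K$ times its weight.
\end{lemma}

\begin{proof}
Join the given walks into one closed walk from the node, and let $K$ exceed its length. Multiply the weights by $K$ and subtract the uses made by this walk. The resulting weights are positive and Eulerian, so Euler's theorem supplies the rest of the walk.
\end{proof}

\subsection{Separated moduli}

For positive integers $p_1,\dots,p_w$ and $I\subseteq\{1,\dots,w\}$, put $P_I=\prod_{i\in I}p_i$. Let $B\geq2$. The integers are \emph{$B$-separated} if they are pairwise coprime and, for $I\neq I'$, the larger of $P_I,P_{I'}$ is at least $B$ times the smaller. Primes with $p_i\geq Bp_1\cdots p_{i-1}$ have this property. The next lemma is the usual approximation argument for lacunary sequences.

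\begin{lemma}\label{lem:offset}
Let $p_1,\dots,p_w$ be $B$-separated, and let a real number $t_I$ be given for each $I$. There is a real number $o$ such that, for every $I$, the fractional part of $o/P_I-t_I$ is less than $1/(B-1)$.
\end{lemma}

\begin{proof}
Start with $o=0$ and treat the sets $I$ in decreasing order of $P_I$. When treating $I$, increase $o$ by less than $P_I$ so that $o/P_I-t_I$ is an integer. The later increases add up to less than $P_I(B^{-1}+B^{-2}+\cdots)=P_I/(B-1)$.
\end{proof}

\section{Language of programs}\label{sec:lang}

We extend the guarded commands of \cite{LNR04} by allowing any number of types and any number of indices.

\subsection{Syntax}

A \emph{program} has finitely many types, variables, arrays and guarded commands. A variable has one of these types or the Boolean type $\Bool$. We assume that each type has a variable. An array has type $Y[X_1,\dots,X_k]$, where $k\geq1$ is its \emph{dimension}, the $X_i$ are its \emph{index types}, and its \emph{value type} $Y$ is a type or $\Bool$.

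Expressions are formed from variables, array accesses $a[t_1,\dots,t_k]$, equality tests and Boolean operations, respecting types. A \emph{guarded command} consists of a Boolean expression and a set of simultaneous assignments
\[
z:=t,\qquad z:={?},\qquad a[t_1,\dots,t_k]:=t,
\]
with at most one assignment to each variable and each array.

The \emph{signature} of a program is its set of array declarations. Its graph has an edge from $X$ to $Y$ when some array has an index type $X$ and value type $Y$. The signature is \emph{acyclic} if this graph is. We can then order the types so that the value type of each array is $\Bool$ or lies below all its index types. For example, the declarations
\[
\code{owner}:\code{PROC}[\code{ADDR}],\quad
\code{line}:\code{DATA}[\code{PROC},\code{ADDR}],\quad
\code{waits}:\Bool[\code{PROC},\code{PROC}]
\]
are acyclic. So is every signature allowed in \cite{LNR04}.

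\subsection{Semantics}

A \emph{finite instance} assigns disjoint non-empty finite sets to the types. Their elements are called \emph{atoms}. A state gives a value to every variable and array component. A step executes a command whose guard is true. All expressions are evaluated in the old state, and $z:={?}$ chooses any value of the appropriate type.

As in \cite{LNR04}, a state is initial when a distinguished Boolean variable $b_0$ is true. In particular, the initial contents of arrays are arbitrary.

\subsection{This paper}

We are given a program and an LTL formula whose atomic propositions are Boolean expressions of the program. The question is whether, on every finite instance, every infinite run from an initial state satisfies the formula. A variable which is never assigned acts as a universally quantified variable. One can therefore ask, for instance, whether every request of every processor for every address is answered.

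\begin{example}\label{ex:cache}
Consider the following program, where \code{filling} has type $\Bool[\code{PROC}]$ and \code{cached} has type $\Bool[\code{PROC},\code{ADDR}]$.
\begin{verbatim}
PICK:  true                           -> p, a := ?, ?
FETCH: filling[p] and not cached[p,a] -> cached[p,a] := true
EVICT: not filling[p] and cached[p,a] -> cached[p,a] := false
\end{verbatim}
On a finite instance, every run performs \code{FETCH} only finitely often. With infinite arrays this is false. Counting the true components does not prove the property, since the effects of \code{FETCH} and \code{EVICT} cancel. Indeed the property fails once we add a command that negates \code{filling[p]}. Thus the possible changes to one array affect how another must be counted.
\end{example}

In Sections~\ref{sec:local} and~\ref{sec:finite} the signature is acyclic. We work with the \emph{product} of the program and the automaton for the violations of the formula, keeping the automaton's state in extra Boolean variables. The formula fails exactly when, on some finite instance, the product has a cycle through an accepting state which is reachable from an initial state.

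\section{Cycles and their local effects}\label{sec:local}

Here we describe a step by its effect on a bounded set of atoms, and derive conditions on the steps of a cycle. The definitions are slightly more general than programs require, because the induction in Section~\ref{sec:finite} creates read-only symbols.

\subsection{States and events}

A \emph{vocabulary} has a finite, linearly ordered set of types and finitely many function symbols. The value type of a symbol is $\Bool$ or a type below all its argument types. Symbols may be nullary, and each is either \emph{static} or \emph{dynamic}. Static nullary symbols are \emph{constants}. We require a nullary symbol of each type. The variables and arrays of a program are dynamic symbols.

A \emph{frame} is a finite set of typed atoms with a total interpretation of the static symbols. A subset is \emph{closed} if it contains every atom obtained by applying a static symbol to its members. We write $\cl(C)$ for the least closed superset of $C$, and call $\cl(\emptyset)$ the \emph{ground}. An \emph{embedding} of frames is an injection preserving types and static symbols.

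A \emph{cell} is an expression $f(\bar a)$, with $f$ dynamic and $\bar a$ a tuple of atoms of the appropriate types. A \emph{state} on a frame gives each cell a value. Its \emph{core} is the least set of atoms closed under both static and dynamic symbols, together with the values of all symbols on that set. Every atom of the core is named by a term, so there is at most one isomorphism between two cores.

An \emph{event} is a frame, called its \emph{window}, with two states on it, the \emph{first} and the \emph{second}. Embed the window in a larger frame. The embedded event \emph{leads} from $\sigma$ to $\sigma'$ if these states agree with its first and second states on cells whose arguments all lie in the window, and agree with each other elsewhere.

A \emph{cycle} is a non-empty sequence of embedded events leading from some state back to itself. This can be checked cell by cell: the value which an event leaves in a cell must be the value expected by the cyclically next event containing that cell.

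Let $n$ be the size of the program and formula, $h$ the number of types, and $d\geq1$ a bound on the dimensions. Put $N=(6n)^{(d+1)^h}$. An event is \emph{legal} if it has at most $N$ atoms and, ignoring static symbols, is a step of the product on its window.

\begin{lemma}\label{lem:window}
Take the vocabulary of the product, possibly extended by a static copy of each symbol. On any frame, $\sigma\to\sigma'$ is a step if and only if some embedded legal event leads from $\sigma$ to $\sigma'$.
\end{lemma}

\begin{proof}
Expressions are evaluated within the core, which lies in every window. This gives the implication from right to left.

Conversely, close the old and new values of the variables under the static symbols and the old arrays. Every value written to an array lies in the old core, so this set is also closed under the new arrays. It is therefore the window of a suitable event. If it has at most $N_i\geq1$ atoms in the $i$ highest types, we can take $N_1=3n$ and $N_{i+1}=6nN_i^d$. Hence it has at most $N$ atoms.
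\end{proof}

\subsection{Gluing events}

The \emph{core graph} of a finite family of events has isomorphism types of cores as nodes. Each event is an edge from the core of its first state to the core of its second.

\begin{lemma}\label{lem:glue}
Let $e_1,\dots,e_r$ be a walk in the core graph. There are a frame $W$, states $\sigma_0,\dots,\sigma_r$ and embeddings of the events, with windows $U_1,\dots,U_r$, such that $e_t$ leads from $\sigma_{t-1}$ to $\sigma_t$ and, for $0<t<r$,
\[
(U_1\cup\dots\cup U_t)\cap(U_{t+1}\cup\dots\cup U_r)
\]
is the core of $\sigma_t$. A cell contained in no window can be given any value of its type.
\end{lemma}

\begin{proof}
Take disjoint copies of the windows, and identify the second core of $e_t$ with the first core of $e_{t+1}$. A tuple lying in two windows then lies in all the intermediate cores. So the static values agree, and each cell is left by one event with the value expected by the next event containing it. Define the static symbols arbitrarily on tuples contained in no window. Start each cell with the value expected by the first event containing it, if there is one.
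\end{proof}

\subsection{Rest states}

From now on we use vocabularies \emph{with ghosts}. This means that each dynamic symbol $f$ has a static partner $f^\circ$ of the same type, and that each type has a constant. A cell $f(\bar a)$ is \emph{at home} if its value is $f^\circ(\bar a)$.

We want to isolate the information which stays fixed while a given set of atoms is not being visited. It includes the cells indexed by these atoms. It must also say whether the atoms are tied together by stored values.

\begin{definition}
Fix a state and a closed set $C$. A cell $f(\bar a)$ is \emph{above} $C$ if $C\subseteq\cl(\bar a)$. Let $C^*$ be the least closed superset of $C$ which contains every atom stored in a cell that is above $C$ and has its arguments in $C^*$. The \emph{record} of $C$ consists of $C^*$, the static values on $C^*$, and the values of these cells.

A closed set $C$ \emph{holds} a closed set $D$ if $C\subseteq D\subseteq C^*$. Let $\bar d$ list $D$ without repetition. The \emph{rest state} of $\bar d$ is the isomorphism type of the structure formed by $\bar d$ and the records of all sets that hold $D$. It is \emph{at home} if all the recorded cells are.
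\end{definition}

Every closed set holds itself. If the rest state is at home, then $C^*=C$ for every holder $C$, so $D$ is its own only holder.

Every cell is above the ground $G$, so the record of $G$ is the core. We call a rest state \emph{held} if $G$ holds $D$, and \emph{released} otherwise. A held rest state amounts to the core with $\bar d$ marked in it.

\begin{lemma}\label{lem:local}
Let an event with window $U$ lead from $\sigma$ to $\sigma'$, and let $\bar d$ list a closed set $D$. If $D\subseteq U$, the rest states of $\bar d$ in $\sigma$ and $\sigma'$ are its rest states in the two states of the event. Otherwise they are equal.
\end{lemma}

\begin{proof}
Let $C\subseteq D$ be closed. If $C\subseteq U$, then $C^*\subseteq U$ in both states, and the event determines both records of $C$. This proves the first claim. It also shows that such a $C$ holds $D$ in neither state when $D\not\subseteq U$.

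If $C\not\subseteq U$, no cell above $C$ has all its arguments in the closed set $U$. The record of $C$ is then unchanged, which proves the second claim.
\end{proof}

\subsection{Balanced systems}

\begin{definition}
A \emph{system} is a non-empty finite family of events with isomorphic grounds, each event $e$ having a positive integer weight $\mu(e)$. Its \emph{rest graph} has an edge for each event $e$ and each listing $\bar d$ of a closed subset of its window. The edge has weight $\mu(e)$, and goes from the rest state of $\bar d$ in the first state of $e$ to its rest state in the second. The nodes are the ends of these edges.

The system is \emph{balanced} if
\begin{itemize}
\item[(B1)] its rest graph is Eulerian, and
\item[(B2)] each component of its rest graph contains a node which is at home.
\end{itemize}
\end{definition}

The edges given by one fixed listing of the ground form a copy of the core graph. Only one core can be at home, namely the ground with every cell equal to its ghost. So the core graph of a balanced system is connected and Eulerian, and contains this \emph{home core}.

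\begin{proposition}\label{prop:necessary}
Suppose that a cycle starts in a state where every cell is at home. Then its events, weighted by their numbers of occurrences, form a balanced system.
\end{proposition}

\begin{proof}
Let $\bar d$ list a closed subset of the frame. By Lemma~\ref{lem:local}, the events whose windows contain $\bar d$ trace a closed walk in the rest graph. If non-empty, this walk starts at home. As $\bar d$ varies, these walks together use each edge exactly as often as its weight.
\end{proof}

\begin{example}
Take a balanced system of legal events for Example~\ref{ex:cache}. The cell \code{filling[p]} is recorded in each rest state of the closure of its index, and no event changes it. By (B2) it always equals its ghost. The static value of that ghost is the same throughout any component for the closure of a processor and an address. So in such a component the corresponding cell of \code{cached} can change in only one direction. By (B1), the system contains no \code{FETCH} event.
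\end{example}

\section{Finite arrays}\label{sec:finite}

In this section we show that every balanced system has a cycle which uses all its events. The proof is by induction on the number of types.

We first combine the events into one transaction (Section~\ref{sub:trans}), and derive from it systems without the highest type (Section~\ref{sub:remove}). We then construct finite frames on which these systems can all run (Section~\ref{sub:arenas}). Their cycles are merged in Section~\ref{sub:connection}, and the decision procedure follows in Section~\ref{sub:main}.

\subsection{Transactions}\label{sub:trans}

\begin{lemma}\label{lem:trans}
For every balanced system there is a sequence of embedded events on a frame $W$, leading from a state $\sigma_0$ to a state $\sigma_r$, such that:
\begin{enumerate}
\item for some $K\geq1$, each event $e$ occurs $K\mu(e)$ times;
\item both $\sigma_0$ and $\sigma_r$ have the home core;
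\item the single event $m=(W,\sigma_0,\sigma_r)$, with weight $1$, is a balanced system.
\end{enumerate}
\end{lemma}

\begin{proof}
For each released node $\theta$ of the rest graph, use (B1) and (B2) to choose a walk from a home node to $\theta$. The marked set is not the ground, so this home node is also released. Cut the walks at their released nodes into \emph{segments}. The inner nodes of a segment are held, and therefore specify the core. So the events of a segment form a walk in the core graph.

By Lemma~\ref{lem:euler}, there is a closed walk from the home core which contains all segments and uses each $e$ exactly $K\mu(e)$ times. Realise it by Lemma~\ref{lem:glue}, putting at home all cells that lie in no window. This gives claims 1 and 2.

For (B1), consider the multiset of the rest states of all listings of closed subsets of $W$. By Lemma~\ref{lem:local}, each event changes this multiset by its own edges in the rest graph. The original system satisfies (B1), so by claim 1 the total change is zero. Hence $m$ satisfies (B1).

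For (B2), first consider a segment. Isomorphisms between cores are unique, so gluing identifies the tuples marked in its successive edges with a single tuple $\bar d$ of $W$. This tuple is not contained in the core just before the segment, nor in the core just after it. By Lemma~\ref{lem:glue}, no window outside the segment contains $\bar d$. By Lemma~\ref{lem:local}, the rest graph of $m$ therefore has an edge between the two ends of the segment. So every released node of the original rest graph is connected to home in the rest graph of $m$.

Now let $\bar d$ list any closed $D\subseteq W$, and let $\theta$ be its rest state in $\sigma_0$. There are three cases.
\begin{itemize}
\item If $D$ is the ground, then $\theta$ is at home.
\item Suppose that $D$ is not the ground but lies in some window. The first such window shows that $\theta$ is a node of the original rest graph. It is released by claim 2, and so is connected to home.
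\item Suppose that $D$ lies in no window, and let $C$ hold $D$ in $\sigma_0$. If $C$ lay in a window, the first such window would contain $C^*$, and hence $D$. So no window contains $C$, or any cell above $C$. These cells are at home, and therefore so is $\theta$.\qedhere
\end{itemize}
\end{proof}

\subsection{Removing a type}\label{sub:remove}

Suppose that there is at least one type. Atoms of the highest type are \emph{top} atoms, and the others are \emph{lower} atoms. Only nullary symbols can have top values. Thus the top atoms of the ground are values of constants; list them as $\bar c$, in an order fixed by their names. The remaining top atoms are \emph{free}.

Let $\bar u$ be a possibly empty tuple of distinct free atoms of a frame $A$. Its \emph{kind} is the isomorphism type of $(\cl(\bar u),\bar u)$. We define a frame $A[\bar u]$ on the lower atoms of $A$. Its symbols are obtained from those whose value type is not the highest, by filling all top argument places with entries of $\bar c\bar u$, in every possible way. We keep all the resulting static symbols. We keep a dynamic symbol only if every entry of $\bar u$ has been used in it.

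The new vocabulary depends only on the kind of $\bar u$. It has ghosts and one type fewer. A state on $A$ induces a state on $A[\bar u]$. Every cell of $A$, except the nullary cells of the highest type, appears in $A[\bar u]$ when $\bar u$ lists the free atoms among its arguments.

Let $m$, with window $W$, be as in Lemma~\ref{lem:trans}. For each kind $\kappa$ occurring in $W$, let $m_\kappa$ be the system of the induced events $m[\bar v]$, where $\bar v$ ranges over the tuples of kind $\kappa$ in $W$. Each has weight $1$.

\begin{lemma}\label{lem:sub}
Each system $m_\kappa$ is balanced.
\end{lemma}

\begin{proof}
Fix $\bar v$ and either state of $m$. A set $D'$ is closed in $W[\bar v]$ exactly when $D=D'\cup\bar c\cup\bar v$ is closed in $W$.

Let $C\subseteq D$ be closed in $W$. A nullary cell is above $C$ only if $C$ is the ground, and these cells are at home. So $C^*$ has the same top atoms as $C$. In particular, if $C$ holds $D$ then $C$ contains $\bar v$.

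Suppose that $C$ contains $\bar v$. Free atoms are not values of static symbols, so a cell above $C$ has every entry of $\bar v$ among its arguments. Thus the cells recorded for $C$ are exactly those recorded for its lower part in $W[\bar v]$. The only exception is that, for empty $\bar v$, we have dropped the nullary cells of the highest type, which are at home.

It follows that the rest state of a listing $\bar d'$ of $D'$ and that of $\bar c\bar v\bar d'$ determine each other, and that one is at home exactly when the other is. So the rest graph of $m_\kappa$ is a copy of the part of the rest graph of $m$ given by the tuples $\bar c\bar v\bar d'$ with $\bar v$ of kind $\kappa$. The static structure on the marked tuple is the same at both ends of any edge. This part is therefore a union of components, and inherits (B1) and (B2).
\end{proof}

\subsection{Arenas}\label{sub:arenas}

We need frames in which all small configurations occur evenly, and in which every atom has many indistinguishable copies.

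\begin{definition}
An \emph{arena} of width $w$ is a frame $A$ of the following form. Each type $X$ has a finite set of \emph{bases}, each with a \emph{label} in $\{1,\dots,w\}$, and every label is used. It also has positive \emph{moduli} $p_{X,1},\dots,p_{X,w}$. Its atoms are the pairs $(\beta,k)$, where $\beta$ is a base, say with label $i$, and the \emph{copy number} $k$ is a residue modulo $p_{X,i}$. We call $i$ and $p_{X,i}$ the label and the modulus of this atom.

A frame is \emph{small} if its ground is isomorphic to that of $A$ and it has at most $w$ atoms of each type. A \emph{placement} is an embedding into $A$ which gives distinct labels to distinct atoms of the same type. Its \emph{mass} is the product of the reciprocals of the moduli of the atoms in its image. A \emph{random placement} of a frame is drawn with probability proportional to mass. We require the following.
\begin{itemize}
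\item[(A1)] The values of static symbols do not depend on the copy numbers of their arguments.
\item[(A2)] The ground is small, and every small frame has a placement. The restriction of a random placement of a small frame to a closed subset is a random placement of that subset.
\end{itemize}
Let $n_X$ be the number of bases of $X$ plus the number of atoms of types below $X$. For a function $g$ with values at least $2$, the arena is \emph{$g$-separated} if the moduli of each type $X$ are $g(n_X)$-separated.
\end{definition}

\begin{lemma}\label{lem:arena}
Let $G$ be a ground, with at most $w$ atoms of each type. For every $g$ there is a $g$-separated arena of width $w$ whose ground is isomorphic to $G$.
\end{lemma}

\begin{proof}
We ignore nullary symbols at first, and treat labels of different types as distinct. A \emph{pattern} is a static symbol $f$ together with a label for each argument place.

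Construct the types from the lowest upwards. Give $\Bool$, and the set of atoms of each type already constructed, the structure of a cyclic group. A base with label $i$ is a function which assigns a \emph{share} to each pattern in which $i$ occurs. The share is an element of the value type of the pattern's symbol. That type is $\Bool$ or has already been constructed. Take all such functions as bases, so that every label of the current type $X$ has the same number of bases. Now $n_X$ is known, and we choose $g(n_X)$-separated moduli.

To evaluate $f(\bar a)$, form its pattern. For each distinct label in the pattern, take the share of this pattern in the first argument carrying that label. The value is the sum of these shares. This ensures (A1).

Let $U$ have at most $w$ atoms of each type. Let $C\subseteq U$ be closed under the non-nullary static symbols, and fix a placement of $C$. We count its extensions to $U$ by placing the remaining atoms in increasing order of type. For the next atom, first choose an unused label. Consider each equation $f(\bar a)=b$ of $U$ in which this atom is the last argument to be placed. The value $b$ is Boolean or of a lower type, so its image is known. The equation therefore fixes one share of the new atom. Different equations fix different shares, because labels are distinct. The other shares and the copy number are unconstrained.

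The numbers of choices for the label and for the base are positive, and do not depend on earlier choices. The choice of copy number cancels the new factor in the mass. So the total mass of the extensions is the mass of the given placement times a positive number depending only on $C$ and $U$.

Apply this with $C=\emptyset$ to place $G$, and interpret the constants according to that placement. The placements of a small frame are now the extensions of this one, and the same count gives (A2).
\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\bar u$ be a tuple of distinct free atoms in the image of a placement in an arena $A$. Then $A[\bar u]$ is an arena of the same width. It is $g$-separated if $A$ is.
\end{lemma}

\begin{proof}
Keep the bases and moduli of the lower types. Only (A2) needs an argument. A small frame for $A[\bar u]$ has the form $U[\bar v]$, where $U$ is small for $A$, has top atoms $\bar c\bar v$, and $\bar v$ has the same kind as $\bar u$. Its placements correspond, with proportional masses, to the placements of $U$ that send $\bar v$ to $\bar u$.

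By (A2) for $\cl(\bar v)$, a random placement of $U$ sends $\bar v$ to $\bar u$ with positive probability. The closed sets of $U[\bar v]$ correspond to closed sets of $U$ containing $\bar v$. So conditioning on this event in (A2) for $A$ gives (A2) for $A[\bar u]$.
\end{proof}

\subsection{The connection}\label{sub:connection}

A cycle on an arena is \emph{uniform} for a system if it consists of placed events of that system, and the number of occurrences of $e$ with placement $\varphi$ is proportional to
\[
\mu(e)\cdot\Pr[\text{a random placement of $e$ is $\varphi$}].
\]
The constant of proportionality is the same for all $e$ and $\varphi$. Uniformity is what allows cycles of different systems to be merged.

\begin{proposition}\label{prop:uniform}
For every balanced system there are $w_0$ and $g$ with the following property. Every $g$-separated arena of width at least $w_0$, with the same ground as the system, has a uniform cycle for it.
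\end{proposition}

\begin{proof}
We use induction on the number of types. If there are none, each event has just one placement, and an Euler tour of the core graph is a uniform cycle.

Otherwise take $m$ and $W$ from Lemma~\ref{lem:trans}. By Lemma~\ref{lem:sub}, the induction hypothesis applies to the finitely many systems $m_\kappa$. Let $w_0$ be at least $|W|$ and at least their widths. Let $g$ be at least their functions; we shall increase it in Step 2. Take an arena $A$ as in the statement, and write $p_1,\dots,p_w$ for the moduli of its highest type.

\medskip\noindent\emph{Step 1: a cyclic order for each set of free atoms.}
By (A1), changing the copy numbers of the free atoms in a placement of $W$ gives another placement, of the same mass. Let $\nu$ be the distribution obtained from a random placement of $W$ by setting these copy numbers to $0$. A random placement is recovered from $\nu$ by choosing them independently and uniformly. The probabilities in $\nu$ are rational and do not involve $p_1,\dots,p_w$.

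Let $S$ be a finite multiset of placements of $W$ with multiplicities proportional to $\nu$. We regard its members as distinct. For a set $J$ of free atoms of $A$, let $S_J$ consist of the members whose image contains $J$. In particular $S_\emptyset=S$.

Suppose that $S_J$ is non-empty. List $J$ as $\bar u$, and let $\kappa$ be its kind. Each $s\in S_J$ determines a tuple $\bar v=s^{-1}(\bar u)$ of kind $\kappa$, and restricts to a placement of the event $m[\bar v]$ in $A[\bar u]$. We claim that these restrictions occur in the proportions of a uniform cycle for $m_\kappa$.

Indeed, by (A2) for $\cl(\bar v)$, the probability of sending $\bar v$ to $\bar u$ is the same for all $\bar v$ of kind $\kappa$. Apply (A2) also to the closed set consisting of $\bar c\bar v$ and all lower atoms of $W$. It shows that, given that $\bar v$ is sent to $\bar u$, the restriction is a random placement of $W[\bar v]$ in $A[\bar u]$. Both statements pass from random placements to $\nu$, since the copy numbers of free atoms are uniform and independent of the rest. This proves the claim.

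By Lemma~\ref{lem:fibre} and the induction hypothesis, $m_\kappa$ has a uniform cycle on $A[\bar u]$. Multiply all multiplicities in $S$ by a suitable common factor. Then each non-empty $S_J$ can be arranged in a cyclic order whose restriction to $A[\bar u]$ is a repetition of that cycle. We call this order the \emph{tour} of $J$.

\medskip\noindent\emph{Step 2: the choice of $g$.}
Step 1 does not depend on $p_1,\dots,p_w$, or on the copy numbers of the atoms $\bar c$. Apart from these data, there are only finitely many arenas, up to isomorphism, with a given value $n'$ of $n_X$ for the highest type $X$. Fix the choices of Step 1 for each of them to which it applies, and increase $g(n')$ so that it exceeds all the resulting sizes $|S|$. We may thus assume that $p_1,\dots,p_w$ are $(|S|+1)$-separated.

\medskip\noindent\emph{Step 3: the schedule.}
Number the members of each tour from $0$, and let $r_J(s)$ be the position of $s$ in the tour of $J$. Write $I(J)$ for the set of labels of $J$. For fixed $s$, distinct sets $J$ of free atoms in its image have distinct sets of labels. So Lemma~\ref{lem:offset} gives a real number $o(s)$ such that, for all these $J$,
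\begin{equation}\label{eq:order}
\frac{o(s)}{P_{I(J)}}\bmod 1\ \in\
\left[\frac{r_J(s)}{|S_J|},\ \frac{r_J(s)+1}{|S_J|}\right).
\end{equation}
For $k\in\mathbb Z$, obtain the placement $s_k$ from $s$ by giving each free atom with label $i$ the copy number $k\bmod p_i$. We execute the event $m$, with placement $s_k$, at time $o(s)+k$.

All these times are distinct, by \eqref{eq:order} for $J=\emptyset$. The schedule has period $M=p_1\cdots p_w$. Consider the sequence of executions in one period.

\medskip\noindent\emph{Step 4: this sequence is a cycle.}
The nullary cells of the highest type are at home before and after every execution. Take any other cell which lies in an executed window. Let $J'$ be the set of free atoms among its arguments, and let $J$ result from setting their copy numbers to $0$. Put $P=P_{I(J)}$.

By the Chinese remainder theorem there is an integer $k_0$ such that the image of $s_k$ contains $J'$ exactly when
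\[
s\in S_J\quad\text{and}\quad k\equiv k_0\pmod P.
\]
So $s\in S_J$ visits $J'$ at the times $o(s)+k_0+P\mathbb Z$. By \eqref{eq:order}, these visits occur in the order of the tour of $J$, which is repeated $M/P$ times in one period.

The cell holds a Boolean or a lower atom. The values which $s_k$ expects and leaves in it are those which $s$ expects and leaves in the corresponding cell over $J$. The latter is a cell of $A[\bar u]$, where $\bar u$ lists $J$, and the tour restricts to a cycle there. So each event containing our cell leaves the value which the next one expects.

\medskip\noindent\emph{Step 5: uniformity.}
During one period, each $s$ is executed once for each residue $k$ modulo $M$. By the Chinese remainder theorem, all choices of copy numbers for its free atoms occur equally often. Hence the executions of $m$ are distributed as a random placement of $W$.

Replace each execution by the sequence of events from Lemma~\ref{lem:trans}. The result is still a cycle. Each event $e$ occurs $K\mu(e)$ times in that sequence, and its window is each time a closed subset of $W$. By (A2), each of these occurrences is distributed as a random placement of $e$. So the cycle is uniform.
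\end{proof}

\subsection{Main theorem}\label{sub:main}

We can now prove decidability. Recall that $n$ is the size of the input, $h$ the number of types and $d$ a bound on the dimensions.

\begin{theorem}\label{thm:main}
Given
\begin{itemize}
\item a program with an acyclic signature,
\item a Boolean variable $b_0$ specifying its initial states, and
\item an LTL formula over its Boolean expressions,
\end{itemize}
it is decidable whether the program satisfies the formula on all finite instances. The problem can be solved in time $2^{n^{O((d+1)^{h+1})}}$. In particular, it is in \textsc{ExpTime} when $h$ and $d$ are bounded.
\end{theorem}

\begin{proof}
Form the core graph of all legal events without ghosts. By Lemmas~\ref{lem:window} and~\ref{lem:glue}, a core is reachable in it from an initial core exactly when it is the core of a reachable state of the product on some finite instance. Call a legal event with ghosts a \emph{target} if its first state, after the ghosts are erased, has such a core and is accepting. We claim:
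\begin{quote}
The formula fails on some finite instance if and only if some balanced system of legal events contains a target.
\end{quote}

Suppose that the formula fails. Take a cycle of the product through a reachable accepting state, and use that state to interpret the ghosts. By Lemma~\ref{lem:window}, the cycle consists of legal events, and the first is a target. They form a balanced system by Proposition~\ref{prop:necessary}.

Conversely, take a balanced system containing a target. Lemma~\ref{lem:arena} and Proposition~\ref{prop:uniform} give a cycle on a finite frame which includes that target. Start the cycle there, erase the ghosts, and call the starting state $\tau$. Choose a walk of legal events from an initial core to the core of $\tau$. Append the event which has $\tau$ as both its states, and apply Lemma~\ref{lem:glue}. This gives a run, on a finite instance, from an initial state to a state containing a copy of $\tau$. Repeating the cycle inside that copy violates the formula. This proves the claim.

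To test the condition, treat each possible ground separately. Start with all legal events having that ground, and repeat the following deletions until neither applies.
\begin{itemize}
\item Regard (B1) as a system of homogeneous linear equations in the weights of the remaining events. Delete an event if its weight is zero in every non-negative rational solution.
\item Delete an event if one of its edges, in the rest graph of the remaining events, lies in a component with no home node.
\end{itemize}
No event of a balanced system is ever deleted. If any events remain, the sum of suitable solutions is positive on all of them. After scaling, it makes them a balanced system. So the formula fails exactly when a target survives for some ground.

A legal event has at most $N$ atoms and $O(nN^d)$ cells. Up to isomorphism there are therefore $2^{O(nN^d\log N)}$ legal events, each contributing at most $(N+1)!$ edges. Rest states can be compared by trying all bijections. Each deletion test is a linear program or a graph search. The total time is $2^{O(nN^d\log N)}$, which gives the stated bound.
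\end{proof}

The procedure thus has three stages.
\begin{enumerate}
\item List the legal events and find the targets.
\item Delete events by linear programming and connectivity tests.
\item Report a failure if a target remains.
\end{enumerate}
It does not construct the arenas, which are needed only to show that every reported failure is real.

The theorem also applies to rewriting. A \emph{node-preserving rule} is a pair of finite relational structures on the same set. It replaces an induced copy of the first by the second. Termination of graph rewriting is undecidable for general rules \cite{Plu98}.

\begin{corollary}
It is decidable whether a finite set of node-preserving rules terminates on all finite relational structures.
\end{corollary}

\begin{proof}
Use one type, and a Boolean array for each relation. The program repeatedly chooses a rule and a tuple of distinct nodes. It blocks unless they match the rule, and otherwise rewrites their components one by one. The rules terminate exactly when this program satisfies the formula $\mathit{false}$ on all finite instances.
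\end{proof}

\section{Lower bounds}\label{sec:lower}

We now show that acyclicity cannot be relaxed, and that the exponential bound is optimal.

\begin{theorem}\label{thm:class}
Fix a signature. The parameterised LTL model-checking problem for programs with that signature is decidable if and only if the signature is acyclic.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, take a simple cycle of types through a type $Z$, and an array for each of its edges. These arrays are distinct, since their value types are. Fix their other indices by variables which are never assigned. Reading the arrays in turn computes a function $F:Z\to Z$, which our program will never change. Let $z$ be a further unassigned variable. For every $j$, there is an initial state of a finite instance in which $z,F(z),\dots,F^j(z)$ are distinct.

We simulate a two-counter machine, whose halting problem is undecidable \cite{Min67}. A counter with value $j$ is a variable $x=F^j(z)$, and we maintain that $z,\dots,F^j(z)$ are distinct. The zero test is $x=z$. To decrement, walk from $z$ to the first $u$ with $F(u)=x$, and assign $x:=u$. To increment, walk from $z$ to $x$, blocking if $F(x)$ is met, and then assign $x:=F(x)$. On halting, the program sets a flag and loops.

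Every run follows the machine until it blocks, and a halting computation can be followed to its end on some instance. So the flag stays false in all infinite runs on all finite instances exactly when the machine does not halt.
\end{proof}

\begin{proposition}
For any fixed bounds $h,d\geq1$, the problem for acyclic signatures is \textsc{ExpTime}-complete.
\end{proposition}

\begin{proof}
For hardness, take an alternating polynomial-space machine and an input \cite{CKS81}. We may assume that each non-halting configuration has two successors. With one type and polynomially many one-dimensional Boolean arrays, each index can store a configuration or a blank. The program repeatedly performs one of four operations:
\begin{itemize}
\item \emph{start}, which replaces a blank by the initial configuration;
\item replacing an existential configuration by one of its successors;
\item replacing a universal configuration and a blank by its two successors;
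\item replacing an accepting halting configuration by a blank.
\end{itemize}
If the input is accepted, then on a large enough instance the program can unfold and erase an accepting computation tree again and again. So it can start infinitely often.

Otherwise, count the stored configurations from which the machine does not accept. No operation decreases this number, and each start increases it. On a finite instance there are thus finitely many starts. Hence the formula ``eventually there are no more starts'' holds on all finite instances exactly when the input is rejected.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have classified the array signatures for which linear-time properties of data-independent programs without reset can be checked over all finite instances. The problem is decidable exactly for the acyclic signatures. These include arrays of every dimension, and arrays whose values index other arrays. For the language of \cite{LNR04}, the procedure removes the false negatives for linear-time properties. It also treats the extension to many types and dimensions proposed there.

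The reason for decidability is that a cycle has no global obstruction. If the changes to each bounded set of atoms balance and are connected to a home state, then one finite schedule realises them all.

Several questions remain. We have not treated branching-time properties for these signatures. Fairness can be assumed for finitely many named indices, but our formulas cannot require every index to be scheduled infinitely often. The exact complexity is open when the number of types and the dimension are unbounded. Finally, the instances constructed here are very large, and it would be useful to know how large the smallest counterexample can be.

\end{document}
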